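\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Kb}{\overline K}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[Torsion in the solvable tower]{Torsion of abelian varieties in the solvable tower:\\ uniform bounds and an exact formula}
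\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety over a number field $K$, and let $K_n$ be the maximal $n$-step solvable extension of $K$. Huryn and Lombardo--Szamuely proved that $A(K_n)_\tors$ is finite if $A$ has no geometric CM factor. Under the same hypothesis we prove that a torsion point of order $N$ has degree $\gg N^{2-\varepsilon}/B^{2^n}$ over $K_n$, where $B$ is bounded polynomially in $[K:\Q]$ and the Faltings height of $A$. Neither the exponent $2$ nor the rate $2^n$ can be improved. For arbitrary $A$ we give a necessary and sufficient condition for $A(K_n)_\tors$ to be finite, and we bound its order whenever it is. Finally we prove an exact formula: for large $n$, the cyclic factors of $A(K_n)_\tors$ have orders $\ell^{\mu2^n+\nu(n)}$, with $\mu$ rational and $\nu$ periodic.
\end{abstract}

\maketitle

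\section{Introduction}

Let $A$ be an abelian variety of dimension $g\ge1$ over a number field $K$. Put
\[
K_0=K,\qquad K_{n+1}=(K_n)^\ab,\qquad K_\infty=\bigcup_nK_n .
\]
Thus $K_n$ is the maximal $n$-step solvable extension of $K$, and $K_\infty$ is the maximal prosolvable one. For an algebraic extension $L/K$, we say that $A$ \emph{has a CM factor over $L$} if $A_L$ has a nonzero abelian subvariety $A'$ such that $\End_L(A')\otimes\Q$ contains a commutative semisimple algebra of dimension $2\dim A'$.

\subsection*{Known results}
Zarhin \cite{Za} proved that $A(K_1)_\tors$ is finite if and only if $A$ has no CM factor over $K$. Huryn \cite[Theorem 1.1]{Hu} proved that if $A$ has no CM factor over $\Kb$, then $A(K_n)_\tors$ is finite for every $n$, and $A(K_\infty)$ has only finitely many points of prime order. Lombardo and Szamuely obtained the first assertion independently, from a reduction theorem for \'etale cohomology, and their method also gives the second \cite[Theorem 1.2, Corollary 1.4, Remark 3.4(2)]{LS}. These results are qualitative: they give no bound and do not describe the growth in $n$.

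Quantitative results are known over number fields. If $A$ has no CM factor over $\Kb$, Serre \cite{Se2} proved that a point $P$ of order $N$ satisfies $[K(P):K]\ge C(A,K,\varepsilon)N^{2-\varepsilon}$. Le Fourn, Lombardo and Zywina \cite{LLZ} determined the best exponent for each fixed $A$, again with an unspecified constant depending on $A$. The bounds of Masser and Gaudron--R\'emond (see \cite[\S1]{LLZ}) are explicit in the height, but give the exponent $1/g-\varepsilon$. Zywina's effective open image theorem \cite{Zy} involves, in its unconditional form, the norm of an auxiliary prime of $K$ as well as the height and the degree.

\subsection*{New results}
Let $h(A)$ be the stable Faltings height, and put
\[
H=H(A/K)=2\,[K:\Q]\max(1,h(A)).
\]
Let $\omega(N)$ be the number of primes dividing $N$. In the following statements $\kappa$ is a constant that \emph{depends only on $g$}; we do not compute it. All the results are unconditional.

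The first theorem has exactly Huryn's hypothesis.

\begin{mainthm}\label{A}
Suppose that $A$ has no CM factor over $\Kb$. There is a positive integer $B\le H^\kappa$ such that every point $P\in A(\Kb)$ of finite order $N$ satisfies
\begin{align*}
[K_n(P):K_n]&\ \ge\ \frac{N^2}{(32g^2)^{\omega(N)}\,B^{2^n}}&&\text{for all }n\ge0,\\
[K_\infty(P):K_\infty]&\ \ge\ \frac{N^2}{(32g^2)^{\omega(N)}}&&\text{if }\gcd(N,B)=1.
\end{align*}
\end{mainthm}

Recall that $(32g^2)^{\omega(N)}\ll_{g,\varepsilon}N^\varepsilon$. So for every $D$, only finitely many torsion points have degree at most $D$ over $K_n$, and only finitely many points of prime order have degree at most $D$ over $K_\infty$. Huryn's theorem is the case $D=1$ of this consequence. For $n=0$, Theorem \ref{A} is Serre's bound with a constant polynomial in the height and the degree.

The second theorem replaces Huryn's hypothesis by the necessary and sufficient one. For $n=1$ the criterion is Zarhin's.

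\begin{mainthm}\label{B}
Let $A$ be any abelian variety of dimension $g$ over $K$.
\begin{enumerate}
\item[(a)] Let $n\ge1$. Then $A(K_n)_\tors$ is finite if and only if $A$ has no CM factor over $K_{n-1}$. In that case
\[
|A(K_n)_\tors|\le H^{\kappa2^n}.
\]
\item[(b)] The group $A(K_\infty)$ has finitely many points of prime order if and only if $A$ has no CM factor over $K_\infty$. In that case
\begin{equation}\label{eq:inf}
A(K_\infty)_\tors\cong F\oplus\bigoplus_{j=1}^r\Q_{\ell_j}/\Z_{\ell_j}
\end{equation}
for a finite group $F$ and primes $\ell_j$, not necessarily distinct, with $|F|\,\ell_1\cdots\ell_r\le H^\kappa$.
\end{enumerate}
\end{mainthm}

The third theorem is a formula in the style of Iwasawa theory.

\begin{mainthm}\label{C}
Suppose that $A$ has no CM factor over $K_\infty$, and write $A(K_\infty)_\tors$ as in \eqref{eq:inf}. There are rational numbers $\mu_j>0$ and periodic functions $\nu_j\colon\Z\to\Q$ such that, for all sufficiently large $n$,
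\[
A(K_n)_\tors\cong F\oplus\bigoplus_{j=1}^r\Z\big/\ell_j^{\,\mu_j2^n+\nu_j(n)}\Z .
\]
\end{mainthm}

\subsection*{Sharpness}
The exponent $2$ in Theorem \ref{A} cannot be increased, since an elliptic curve has at most $N^2$ points of order $N$.

The dependence on $n$ and $[K:\Q]$ in Theorems \ref{A} and \ref{B}(a) is optimal up to the value of $\kappa$. Indeed, $K(A[m^2])/K(A[m])$ is abelian for every $m$. So for $L=K(A[m])$ we have $A[m^{2^n}]\subset A(L_n)$ for all $n$, whereas $H(A/L)\le m^{4g^2}H(A/K)$.

In Section \ref{sec:ex} we give elliptic curves with $|A(K_n)[\ell^\infty]|=\ell^{\lfloor2^{n+1}/3\rfloor}$ for all $n\ge1$. So the $\mu_j$ need not lie in $\Z[1/2]$, and the $\nu_j$ need not be constant.

\subsection*{Method}
Isogeny estimates control the associative algebra spanned by the Galois image, as in \cite{MW4,GR2}. The main new step, Proposition \ref{key}, shows that this is enough to control the whole derived series. No open image theorem is used in the proofs of Theorems \ref{A}--\ref{C}.

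Several ideas are borrowed. Applying isogeny estimates over an extension of small degree goes back to Masser and W\"ustholz \cite{MW1}. Different primes are separated as in Serre's independence criterion \cite{Se3}, and logarithms of unipotent elements are used as in Nori \cite{No}. The treatment of CM factors is a reduction to abelian extensions, in the spirit of \cite{LS}. The periodicity behind Theorem \ref{C} is analogous to the periodicity of lower central series of $p$-adic analytic groups; see \cite{KLP}.

\subsection*{Notation}
Put $\Gamma_L=\Gal(\Kb/L)$ and $\Gamma=\Gamma_K$. Let $T_\ell\subset V_\ell$ be the Tate modules of $A$. Throughout,
\[
d=2g,\qquad t=d^2,\qquad c=t!\,.
\]
Constants $O(1)$ depend only on $g$, unless stated otherwise. Since $H\ge2$, any constant depending only on $g$ is at most $H^{O(1)}$. For a profinite group $G$, we write $G^{(n)}$ for the closed derived series, $G'=G^{(1)}$, and $G^{(\infty)}=\bigcap_nG^{(n)}$. These subgroups are compatible with continuous surjections, and $\Gamma_{K_n}=\Gamma^{(n)}$ for $n\le\infty$. The derived series of a Lie ring is denoted in the same way. The bracket $[X,Y]$ always means $XY-YX$.

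\section{The algebra spanned by the Galois image}

We use the following published results.

\smallskip\noindent
\textbf{(F)} (Faltings \cite{Fa}.) The $\Gamma$-module $V_\ell$ is semisimple, with commutant $\End_K(A)\otimes\Q_\ell$.

\smallskip\noindent
\textbf{(I)} (Masser--W\"ustholz \cite{MW2,MW3}; explicit bounds by Gaudron--R\'emond \cite{GR1,GR2}.) If $A'$ is $K$-isogenous to $A$, there are $K$-isogenies $A\to A'$ and $A'\to A$ of degree at most $H^{O(1)}$. The discriminant of the order $\End_K(A)$ has absolute value at most $H^{O(1)}$.

\smallskip
We take discriminants with respect to the reduced trace. The discriminants for the regular trace or the trace on homology are integer multiples of this one.

Let $R_\ell\subset\End(T_\ell)$ be the $\Z_\ell$-span of the image of $\Gamma$. By (F) it is an order in the semisimple algebra $R_{\ell,\Q}=R_\ell\otimes\Q$.

\begin{prop}\label{order}
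There is a positive integer $b=b(A/K)\le H^{O(1)}$ with the following property. For every prime $\ell$ there are a finite extension $E/\Q_\ell$, with ring of integers $\OO$, and an isomorphism
$(\rho_i)_i\colon R_\ell\otimes E\cong\prod_iM_{m_i}(E)$, with $m_i\le d$, under which
\[
b\prod_iM_{m_i}(\OO)\subset R_\ell\otimes\OO,\qquad R_{\ell,\Q}\cap\End(T_\ell)\subset\prod_iM_{m_i}(\OO).
\]
If $A$ has no CM factor over $K$, then $m_i\ge2$ for all $i$.
\end{prop}

\begin{proof}
Choose maximal orders $\MM_\ell\supset R_\ell$ of $R_{\ell,\Q}$. Under left multiplication, $\End(V_\ell)$ is isomorphic to $V_\ell(A^d)$, and $R_{\ell,\Q}$ is a direct summand. Choose an $\MM_\ell$-stable lattice $Y_\ell$ in a complementary submodule.

Let $\Sigma$ be a finite set of primes. There are abelian varieties $A'$ and $A''$, both $K$-isogenous to $A^d$, whose Tate modules at $\ell\in\Sigma$ are $\MM_\ell\oplus Y_\ell$ and $R_\ell\oplus Y_\ell$. Since $h(A^d)=d\,h(A)$, (I) gives an isogeny $A'\to A^d\to A''$ of degree $\beta\le H^{O(1)}$. For $\ell\in\Sigma$ it induces an $R_{\ell,\Q}$-linear map on rational Tate modules. So the image of $\MM_\ell\oplus Y_\ell$ in $R_\ell\oplus Y_\ell$ is $\MM_\ell$-stable. This image contains $(\beta,0)$, whence $\beta\MM_\ell\subset R_\ell$. The bound on $\beta$ does not depend on $\Sigma$. Therefore the product $b_1$ of the exponents of all the groups $\MM_\ell/R_\ell$ is finite and at most $H^{O(1)}$.

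Let $*$ denote the dual lattice for the reduced trace to $\Q_\ell$. A maximal order in a matrix algebra over an $\ell$-adic division algebra is conjugate to the matrix ring over the valuation ring. Hence, for a maximal order $\MM$ of a semisimple $\Q_\ell$-algebra, the exponent of $\MM^*/\MM$ depends only on the division algebras that occur. It is unchanged if they are replaced by their opposites. By (F), the division algebras occurring in $R_{\ell,\Q}$ are opposite to those occurring in $\End_K(A)\otimes\Q_\ell$. If $\MM$ is a maximal order containing $\End_K(A)\otimes\Z_\ell$, then $\MM^*/\MM$ is killed by $b_2=|\operatorname{disc}\End_K(A)|$. So $b_2\MM_\ell^*\subset\MM_\ell$. With $b=b_1^2b_2\le H^{O(1)}$ we obtain $bR_\ell^*\subset R_\ell$ for all $\ell$.

Now let $E$ split $R_{\ell,\Q}$. Choose a maximal $\OO$-order of $R_\ell\otimes E$ containing $R_{\ell,\Q}\cap\End(T_\ell)$, and identify it with $\prod M_{m_i}(\OO)$. The reduced trace is integral on this order, so the order lies in $R_\ell^*\otimes\OO$. This proves both inclusions.

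The $m_i$ are the dimensions of the irreducible constituents of $V_\ell\otimes\overline\Q_\ell$. For the last assertion (compare \cite{Za}) we may therefore assume that $A$ is $K$-simple. Let the division algebra $\End_K(A)\otimes\Q$ have dimension $\delta^2$ over its centre, and let the centre have degree $e$. Then $V_\ell\otimes\overline\Q_\ell$ is the sum of $e$ eigenspaces for the centre, each of dimension $2g/e$. By (F), each has commutant $M_\delta(\overline\Q_\ell)$. Thus $m_i=2g/(e\delta)$. If this equals $1$, a maximal subfield of $\End_K(A)\otimes\Q$ has degree $2g$, so $A$ has CM over $K$.
\end{proof}

We will use the elementary inequality
\begin{equation}\label{eq:omega}
C^{\omega(N)}\le C^{C^2}N^{1/2}\qquad(C\ge1),
\end{equation}
which holds because $C\le p^{1/2}$ for all primes $p\ge C^2$.

\begin{cor}\label{ab}
Let $C\ge1$ depend only on $g$. Suppose that $A$ has a point of order $N$ over $L^\ab$, where $[L:K]\le C^{1+\omega(N)}$ and $A$ has no CM factor over $L$. Then $N\le H^{O(1)}$.
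\end{cor}

\begin{proof}
Apply Proposition \ref{order} over $L$, with $b=b(A/L)$. The two-sided ideal $I\subset R_\ell$ generated by all brackets $[x,y]$ kills $A(L^\ab)[\ell^\infty]$. Each factor $M_{m_i}$ has size at least $2$, and its matrix units satisfy $[be_{jj},be_{jk}]\,be_{kj}=b^3e_{jj}$ for $j\ne k$. Hence $b^3\in I\otimes\OO$, and so $b^3\in I$. This holds for all $\ell$, so $N$ divides $b^3$. Therefore $N\le(C^{1+\omega(N)}H)^{O(1)}$, and \eqref{eq:omega} finishes the proof.
\end{proof}

\section{Commutators and orbits}

In this section $E/\Q_\ell$ is a finite extension with ring of integers $\OO$, and $|\ell|=\ell^{-1}$. We write $\|\cdot\|$ for the maximum norm on vectors and matrices. For $X\in M_m(E)$ put
\[
\|X\|_0=\min_{\lambda\in E}\|X-\lambda\|=\max_{j,k}\|[X,e_{jk}]\| .
\]
Both expressions equal the largest absolute value of an off-diagonal entry or of a difference of two diagonal entries. The norm of a set is the supremum of the norms of its elements. Taking the trace of $X-\lambda$ shows that
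\begin{equation}\label{eq:trace}
\|X\|_0\ge|m|\,\|X\|\qquad\text{if }\tr X=0.
\end{equation}

\begin{lem}\label{log}
\begin{enumerate}
\item[(a)] Let $m\le d$, $\gamma\in1+\ell^2M_m(\OO)$ and $Y=\log\gamma$. Then $\|Y\|=\|\gamma-1\|$, and $\|[Y,X]\|=\|[\gamma,X]\|$ for all $X$. In particular $\|Y\|_0=\|\gamma\|_0$. Moreover $c\ad Y\in\OO[\Ad\gamma]$.
\item[(b)] Let $\ell>2d^2$, and let $\gamma\in\GL_d(\Z_\ell)$ be unipotent modulo $\ell$. Then $\gamma^s$ is a power series in $s\in\Z_\ell$ whose coefficients lie in $\Z_\ell[\gamma]$ and tend to $0$. Modulo $\ell$ it is a polynomial of degree less than $d$. Its linear coefficient $\log\gamma$ is nilpotent modulo $\ell$, and has the same kernel on $\F_\ell^d$ as $\gamma-1$. Moreover $\ad\log\gamma\in\Z_\ell[\Ad\gamma]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The logarithm series shows that $Y$ is $\gamma-1$ times an invertible integral matrix commuting with it. The same holds for $\Ad\gamma$, whose logarithm is $\ad Y$. This gives the equalities of norms. Put $x=\Ad\gamma-1$. Cayley--Hamilton for the integral operator $x/\ell^2$ gives $x^i\in\ell^{2(i-t+1)}\OO[x]$ for $i>t$. For such $i$ we have $v_\ell(i)\le v_\ell(t!)+2(i-t+1)$. Hence $cx^i/i\in\OO[x]$ for all $i\ge1$.

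(b) Put $x=\gamma-1$. Cayley--Hamilton gives $x^d\in\ell\Z_\ell[x]$. For $i\ge d$ we have $v_\ell(i!)<i/(2d)\le\lfloor i/d\rfloor$. So $x^i/i!$ lies in $\ell\Z_\ell[x]$ for $i\ge d$, and tends to $0$. The assertions on $\gamma^s=\sum_is(s-1)\cdots(s-i+1)\,x^i/i!$ follow. Modulo $\ell$, the matrix $\log\gamma$ is $x$ times a polynomial in $x$ with constant term $1$, which gives nilpotence and the equality of kernels. So far we have used only $\ell>2d$. We may therefore apply the argument to $\Ad\gamma$, which has size $d^2$. The linear coefficient of $\Ad\gamma^s$ is $\ad\log\gamma$.
\end{proof}

The next proposition says that taking commutators squares the distance to the scalars, up to a controlled factor.

\begin{prop}\label{key}
Let $2\le m\le d$ and $b\in\Z_{>0}$. Let $\Delta\subset1+\ell^2M_m(\OO)$ be a closed subgroup whose $\OO$-span contains $bM_m(\OO)$. Put
\[
\theta=(d!)^3c^db^{3d}.
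\]
Let $U$ be either a closed normal subgroup of $\Delta$, or a Lie subring of $M_m(\OO)$ stable under conjugation by $\Delta$. Then its derived group or derived Lie ring $U'$ satisfies
\[
\|U'\|_0\ge|\theta|\,\|U\|_0^2 .
\]
\end{prop}

\begin{proof}
We show that every nonempty subset $U\subset M_m(\OO)$ stable under conjugation by $\Delta$ satisfies
\begin{equation}\label{eq:key}
\sup_{X,X'\in U}\|[X,X']\|\ \ge\ |(m!)^2c^mb^{3m}|\,\|U\|_0^2 .
\end{equation}
For Lie rings the proposition then follows from \eqref{eq:trace}. For groups, let $z=xyx^{-1}y^{-1}$ with $x,y\in U$. Then $\log z$ has trace $0$, so \eqref{eq:trace} and Lemma \ref{log}(a) give $\|z\|_0\ge|m|\,\|z-1\|=|m|\,\|[x,y]\|$, and the proposition follows again.

To prove \eqref{eq:key}, we may assume $\|U\|_0\ne0$. Choose $\lambda\in E$ with $|\lambda|\,\|U\|_0=1$, and replace $U$ by $(\lambda\operatorname{span}_\OO U+E\cdot1)\cap M_m(\OO)$. This multiplies both sides of \eqref{eq:key} by $|\lambda|^2$. So we may assume that $U$ is an $\OO$-module with $\|U\|_0=1$.

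Choose $\epsilon\in\OO$ such that $|\epsilon|$ is the left side of \eqref{eq:key}. The unital $\OO$-algebra $\mathcal A$ generated by $U$ is stable under conjugation by $\Delta$, and its elements commute modulo $\epsilon M_m(\OO)$. Consider the $\Delta$-stable module
\[
I=\{Z\in\mathcal A:\ \tr(Z\mathcal A)\subset\epsilon\OO\}.
\]

\emph{The elements of $I$ are small.} For $Z\in I$ we have $\tr Z^j\in\epsilon\OO$ for all $j\ge1$. Newton's identities and Cayley--Hamilton give $m!\,Z^m\in\epsilon M_m(\OO)$. Polarizing, and using commutativity modulo $\epsilon$, we get
\[
(m!)^2Z_1\cdots Z_m\in\epsilon M_m(\OO)\qquad(Z_1,\dots,Z_m\in I).
\]
Let $R$ be the $\OO$-span of $\Delta$. Since $IR=RI$, it follows that $(m!)^2(RIR)^m\subset\epsilon M_m(\OO)$. If $z$ is the $(j,k)$ entry of $Z\in I$, then
\begin{equation}\label{eq:entry}
b^2z\cdot1=\sum_i(be_{ij})\,Z\,(be_{ki})\in RZR .
\end{equation}
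Therefore
\begin{equation}\label{eq:small}
|(m!)^2b^{2m}|\,\|I\|^m\le|\epsilon| .
\end{equation}

\emph{Some element of $I$ is large.} Choose $X\in U$ with $\|X\|_0=1$. Since $R$ contains every $be_{jk}$, some $\gamma\in\Delta$ has $\|[\gamma,X]\|\ge|b|$. Put $Y=\log\gamma$ and $Z=c[Y,X]$. By Lemma \ref{log}(a), $Z\in U$ and $\|Z\|\ge|cb|$. For $X'\in\mathcal A$ we have
\[
\tr(ZX')=c\tr(Y[X,X'])\in\epsilon\OO .
\]
So $Z\in I$ and $\|I\|\ge|cb|$. Together with \eqref{eq:small}, this proves \eqref{eq:key}.
\end{proof}

The exponent $2$ in Theorem \ref{A} comes from the next lemma.

\begin{lem}\label{wedge}
There are positive integers $c_1$ and $M$, depending only on $d$, with the following property. For every prime $\ell$, every $\Z_\ell$-Lie subalgebra $\fh\subset M_d(\Z_\ell)$ and every $v\in\Z_\ell^d$,
\[
\sup_{X,Y\in\fh}\|Xv\wedge Yv\|\ \ge\ |c_1|\,\|\fh^{(t)}v\|^M .
\]
The supremum is attained with $X$ and $Y$ in any given spanning set of $\fh$.
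\end{lem}

\begin{proof}
First let $\fh\subset M_d(\C)$ be a complex Lie algebra and let $v\in\C^d$ satisfy $\dim\fh v\le1$. We claim that $\fh^{(t)}v=0$. If $\mathfrak a\subset\fh$ is isomorphic to $\mathfrak{sl}_2$, the annihilator of $v$ in $\mathfrak a$ has dimension at least $2$, so it contains a Borel subalgebra. Thus $v$ is zero or a highest weight vector of weight $0$, and $\mathfrak av=0$. The span $\mathfrak i$ of all such $\mathfrak a$ is stable under $\Aut(\fh)$, hence is an ideal. It contains a Levi subalgebra, so $\fh/\mathfrak i$ is solvable, of dimension at most $t$. Hence $\fh^{(t)}\subset\mathfrak i$, which proves the claim.

Now take generic matrices $X_1,\dots,X_{2^t}$ and a generic vector $v$. Let $D(X)$ be the multilinear iterated bracket of the $X_i$ whose values span the $t$-th derived algebra. In $\Z[X,v]$, consider the ideal generated by the coordinates of $w(X)v\wedge w'(X)v$, for all Lie monomials $w,w'$. By the claim, each coordinate $f$ of $D(X)v$ vanishes at the complex zeros of this ideal. By the Nullstellensatz there are $c_1$ and $M$ such that every $c_1f^M$ lies in the ideal. Specializing the $X_i$ to elements of $\fh\subset M_d(\Z_\ell)$ gives the inequality. The last assertion follows from bilinearity and the ultrametric inequality.
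\end{proof}

\begin{lem}\label{orbit}
Let $\gamma,\delta\in\GL_d(\Z_\ell)$, $v\in\Z_\ell^d$ and $k\ge1$. Let $\Omega$ be the orbit of $v\bmod\ell^k$ under $\langle\gamma,\delta\rangle$.
\begin{enumerate}
\item[(a)] If $\gamma\equiv\delta\equiv1\bmod\ell^2$ and $\|(\log\gamma)v\wedge(\log\delta)v\|\ge\ell^{-e}$ for an integer $e\ge0$, then $|\Omega|\ge\ell^{2k-4e-2}$.
\item[(b)] If $\ell>8d^2$, both $\gamma$ and $\delta$ are unipotent modulo $\ell$, and $\|(\log\gamma)v\wedge(\log\delta)v\|=1$, then $|\Omega|\ge\ell^{2k}/(8d^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose two coordinates whose minor realizes the norm of the wedge product. Let $f\colon\Z_\ell^2\to\Z_\ell^2$ be the projection of $(s_1,s_2)\mapsto\gamma^{s_1}\delta^{s_2}v$ to these coordinates. It is given by power series with integral coefficients tending to $0$, and that minor is its Jacobian determinant at $0$. It suffices to count the values of $f$ modulo $\ell^k$.

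(a) Let $x,y\in\ell^{e+1}\Z_\ell^2$. The linear part of $f(x)-f(y)$ has norm at least $\ell^{-e}\|x-y\|$, and the rest has norm at most $\ell^{-e-1}\|x-y\|$. So $f(x)\equiv f(y)\bmod\ell^k$ implies $\|x-y\|\le\ell^{e-k}$. This gives at least $\ell^{2(k-2e-1)}$ values.

(b) By Lemma \ref{log}(b), the reduction $\bar f$ is a polynomial map of degree less than $2d$. Its Jacobian determinant is a nonzero polynomial of degree less than $4d$. It is therefore nonzero at no fewer than $\ell^2-4d\ell\ge\ell^2/2$ points of $\F_\ell^2$. These points are isolated in their fibres, so by B\'ezout's theorem each fibre contains at most $4d^2$ of them. They thus have at least $\ell^2/(8d^2)$ distinct images. By Hensel's lemma, $f(\Z_\ell^2)$ contains the whole residue class of each such image, and each class gives $\ell^{2k-2}$ values modulo $\ell^k$.
\end{proof}

\section{Proof of Theorem \ref{A}}

In this section $A$ has no CM factor over $\Kb$. Let $G\subset\prod_\ell\GL(T_\ell)$ and $G_\ell\subset\GL(T_\ell)$ be the images of $\Gamma$. We use the following theorem of Larsen and Pink \cite[Theorem 0.2]{LP}.

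\smallskip\noindent
\textbf{(LP)} There is a constant $C_d$ such that, for every prime $p$, every subgroup $\Phi\subset\GL_d(\F_p)$ has normal subgroups $\Phi_3\subset\Phi_2\subset\Phi_1$ with these properties: $[\Phi:\Phi_1]\le C_d$; the group $\Phi_1/\Phi_2$ is a product of finite simple groups of Lie type in characteristic $p$; the group $\Phi_2/\Phi_3$ is abelian; and $\Phi_3$ is a $p$-group.

\smallskip
Put $\ell_0=\max(C_d,8d^2,c_1)$. Call a profinite group \emph{$\ell$-small} if no composition factor of a finite continuous quotient is a simple group of Lie type in characteristic $\ell$. Prosolvable groups and groups of order prime to $\ell$ are $\ell$-small. The property passes to quotients, closed normal subgroups and extensions, hence also to subdirect products.

A simple group of Lie type in characteristic $\ell>7$ has order divisible by $\ell$, and is not of Lie type in any other characteristic (see \cite[\S\S2.9, 5.1]{KL}). So (LP) implies:
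\begin{equation}\label{eq:cross}
\text{if $\ell>\ell_0$ and $p\ne\ell$, then $G_p$ is $\ell$-small.}
\end{equation}

Let $S$ consist of the primes $\ell\le\ell_0$, together with the primes $\ell$ such that $\Gamma$ acts on some nonzero submodule of $A[\ell]$ through an $\ell$-small group.

\begin{lem}\label{S}
The set $S$ is finite, and $Q=\prod_{\ell\in S}\ell\le H^{O(1)}$.
\end{lem}

\begin{proof}
Let $N$ be a product of finitely many distinct primes of $S$ greater than $\ell_0$. For $\ell\mid N$, choose a nonzero submodule $W\subset A[\ell]$ on which $\Gamma$ has $\ell$-small image $\Phi$. In (LP) we then have $\Phi_1=\Phi_2$. The space $W^{\Phi_3}$ is nonzero, and $\Phi_1$ acts on it through an abelian group. So $A$ has a point of order $\ell$ over $L_\ell^\ab$, where $L_\ell$ is the fixed field of $\Phi_1$. The compositum $L$ of the $L_\ell$ has degree at most $C_d^{\omega(N)}$ over $K$, and $A$ has a point of order $N$ over $L^\ab$. Corollary \ref{ab} gives $N\le H^{O(1)}$.
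\end{proof}

\begin{lem}\label{good}
For $\ell\notin S$ there is a subgroup $\Pi_\ell\subset G^{(\infty)}$, acting trivially on $T_p$ for all $p\ne\ell$, such that every point of order $\ell^k$ has at least $\ell^{2k}/(32g^2)$ conjugates under $\Pi_\ell$.
\end{lem}

\begin{proof}
Let $\Theta$ be the kernel of $G\to\prod_{p\ne\ell}G_p$, and put $\Pi_\ell=\Theta^{(\infty)}$. We view both as normal subgroups of $G_\ell$. The group $G_\ell/\Theta$ is a quotient of $G/\Theta$, which is $\ell$-small by \eqref{eq:cross}.

Let $\mathcal U$ be the set of elements of $\Pi_\ell$ that are unipotent modulo $\ell$, and let $\Pi^+$ be the closed subgroup they generate. Then $\Pi^+$ is normal in $G_\ell$. The group $\Theta/\Pi_\ell$ is prosolvable, and $\Pi_\ell/\Pi^+$ has order prime to $\ell$. So $G_\ell/\Pi^+$ is $\ell$-small. As $\ell\notin S$, we conclude that
\begin{equation}\label{eq:noinv}
A[\ell]^{\Pi^+}=0 .
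\end{equation}

Let $\fh\subset R_\ell$ be the $\Z_\ell$-span of $\log\mathcal U$. It is stable under conjugation by $G_\ell$, so it is a Lie algebra by Lemma \ref{log}(b). The subspace $W\subset A[\ell]$ killed by $\fh^{(t)}$ is stable under $G_\ell$, hence under $\fh$. The image of $\fh$ in $\End(W)$ is solvable.

Suppose $W\ne0$. Lie's theorem holds in characteristic $\ell>\dim W$, so $\fh$ has a common eigenvector in $W\otimes\overline\F_\ell$. Since $\fh$ is spanned by elements nilpotent modulo $\ell$, it kills this vector. It therefore kills a nonzero vector of $W$. By Lemma \ref{log}(b) that vector is fixed by $\mathcal U$, contradicting \eqref{eq:noinv}. So $W=0$.

A point of order $\ell^k$, with $k\ge1$, is the reduction modulo $\ell^k$ of some $v\in T_\ell\setminus\ell T_\ell$. We have shown that $\|\fh^{(t)}v\|=1$. Since $\ell\nmid c_1$, Lemma \ref{wedge} gives $\gamma,\delta\in\mathcal U$ with $\|(\log\gamma)v\wedge(\log\delta)v\|=1$. Now apply Lemma \ref{orbit}(b), noting that $8d^2=32g^2$.
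\end{proof}

To treat the primes in $S$, put $L=K(A[Q^2])$. Then $[L:K]\le Q^{2d^2}\le H^{O(1)}$. Let $b=b(A/L)$, define $\theta$ as in Proposition \ref{key}, and put
\[
B=Q^2\,c_1^4\,\theta^{M2^{t+5}}\le H^{O(1)}.
\]

\begin{lem}\label{bad}
For $\ell\in S$ and $n\ge0$, every point of order $\ell^k$ has at least $\ell^{2k}|B|_\ell^{2^n}$ conjugates under $\Gamma_L^{(n)}$.
\end{lem}

\begin{proof}
Let $\Delta\subset1+\ell^2\End(T_\ell)$ be the image of $\Gamma_L$. Apply Proposition \ref{order} over $L$, and let $R$ be the $\OO$-span of $\Delta$. All $m_i$ are at least $2$. For $\gamma\in\Delta$, the second inclusion in Proposition \ref{order} applies to $(\gamma-1)/\ell^2$. So each $\rho_i(\Delta)$ satisfies the hypotheses of Proposition \ref{key}.

If $x_{j+1}\ge|\theta|x_j^2$ for all $j$, then $|\theta|x_j\ge(|\theta|x_0)^{2^j}$. We have $\|\rho_i(\Delta)\|_0\ge|b|\ge|\theta|$. Proposition \ref{key} therefore gives
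\[
|\theta|\,\|\rho_i(\Delta^{(n)})\|_0\ge|\theta|^{2^{n+1}} .
\]
Let $\fh$ be the $\Z_\ell$-span of $c\log\Delta^{(n)}$. It is stable under conjugation by $\Delta$. By Lemma \ref{log}(a) it is a Lie algebra, and $\|\rho_i(\fh)\|_0=|c|\,\|\rho_i(\Delta^{(n)})\|_0\ge|\theta|^{2^{n+1}}$. Applying Proposition \ref{key} to the derived series of $\rho_i(\fh)$, we get
\[
\|\rho_i(\fh^{(t)})\|\ge|\eta|\quad\text{for every $i$, where }\eta=\theta^{2^{n+t+2}}.
\]
By \eqref{eq:entry}, applied in each factor, the scalar $b^2\eta$ belongs to $R\fh^{(t)}R=R\fh^{(t)}$. Since $R$ preserves $T_\ell\otimes\OO$, every $v\in T_\ell\setminus\ell T_\ell$ satisfies
\[
\|\fh^{(t)}v\|\ge|b^2\eta|\ge|\theta|^{2^{n+t+3}} .
\]
By Lemma \ref{wedge} there are $\gamma,\delta\in\Delta^{(n)}$ with $\|(\log\gamma)v\wedge(\log\delta)v\|\ge|c_1\theta^{M2^{n+t+3}}|$. By Lemma \ref{orbit}(a), the orbit of $v\bmod\ell^k$ has at least
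\[
\ell^{2k}\,\bigl|\ell^2c_1^4\theta^{M2^{n+t+5}}\bigr|\ \ge\ \ell^{2k}|B|^{2^n}
\]
elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Write $P=P_1+P_2$ and $N=N_1N_2$, where $P_i$ has order $N_i$, the primes dividing $N_1$ lie in $S$, and those dividing $N_2$ do not.

The image of $\Gamma_L^{(n)}$ in $\prod_{\ell\in S}\GL(T_\ell)$ is the product of its projections, because these are pro-$\ell$ groups for distinct primes $\ell$. Also $\Gamma_L^{(n)}\subset\Gamma^{(n)}$. By Lemma \ref{bad}, the $G^{(n)}$-orbit of $P_1$ has at least $N_1^2/B^{2^n}$ elements.

The direct product $\prod_{\ell\mid N_2}\Pi_\ell$ lies in $G^{(\infty)}$ and fixes $P_1$. By Lemma \ref{good}, the orbit of $P_2$ under this product has at least $N_2^2/(32g^2)^{\omega(N_2)}$ elements.

The degree $[K_n(P):K_n]$ is the size of the $G^{(n)}$-orbit of $P_1$, multiplied by the size of the orbit of $P_2$ under the stabilizer of $P_1$. This gives the first inequality. If $\gcd(N,B)=1$, then $P=P_2$, and the second inequality follows.
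\end{proof}

\section{Proof of Theorem \ref{B}}

If $A$ has a CM factor over a field $L$, all the torsion of that factor is defined over $L^\ab$. Since $(K_{n-1})^\ab=K_n$ and $(K_\infty)^\ab=K_\infty$, the conditions in (a) and (b) are necessary. For sufficiency we first treat potentially CM varieties.

\begin{lem}\label{cm}
Suppose that $A_{\Kb}$ is isogenous to a product of CM abelian varieties, and that $A$ has no CM factor over $K_{n-1}$. Then $|A(K_n)_\tors|\le H^{O(1)}$, uniformly in $n\ge1$.
\end{lem}

\begin{proof}
All endomorphisms of $A_{\Kb}$ are defined over $K'=K(A[3])$, by \cite{Si}. So $\Gamma_{K'}$ acts on $V_\ell$ through a compact group of units of a commutative semisimple $\Q_\ell$-algebra of dimension $d$. The maximal compact group of units is the product of $\Z_\ell^d$ and at most $d$ finite cyclic groups. Each of its closed subgroups is topologically generated by $2d$ elements.

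Suppose that $A(K_n)$ has a point of order $N$. Let $\Phi$ and $Z$ be the images of $\Gamma$ and $\Gamma_{K'}$ in $\Aut(A(K_n)[N])$. Then $Z$ is abelian and normal, has index $j\le3^{d^2}$, and is generated by $2d\,\omega(N)$ elements. The group $D=\Phi^{(n-1)}$ is also abelian and normal.

For $x\in D$, consider the endomorphism $\varphi(z)=xzx^{-1}z^{-1}$ of $Z$. It has image in $D\cap Z$ and is trivial on $D\cap Z$, so $\varphi^2=0$ in $\End(Z)$. Since $x^j\in Z$, we have $1=(1+\varphi)^j=1+j\varphi$. Hence $D$ commutes with the subgroup $Z^j$ of $j$-th powers.

Thus $DZ^j$ is an abelian subgroup of $\Phi$ of index at most $j^{1+2d\omega(N)}$. Let $L$ be its fixed field. Then $A(K_n)[N]\subset A(L^\ab)$. Also $L\subset K_{n-1}$, so $A$ has no CM factor over $L$. Corollary \ref{ab} gives $N\le H^{O(1)}$. This bounds the exponent of $A(K_n)_\tors$, and the order is at most the $d$-th power of the exponent.
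\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $A_0$ be the sum of the simple CM subvarieties of $A_{\Kb}$, and let $A_1$ be the sum of the other simple subvarieties. Both are defined over $K$, and $A$ is $K$-isogenous to $A_0\times A_1$. By (I) there is a $K$-isogeny $\phi\colon A\to A_0\times A_1$ of degree at most $H^{O(1)}$. We have $h(A_0)+h(A_1)\le h(A)+\frac12\log\deg\phi$, and Faltings heights are bounded below in terms of the dimension. So $H(A_i/K)\le H^{O(1)}$.

For (a), it now suffices to bound the torsion of $A_0(K_n)$ and $A_1(K_n)$. Lemma \ref{cm} deals with $A_0$. For $A_1$, Theorem \ref{A} and \eqref{eq:omega} show that every torsion point over $K_n$ has order at most $H^{O(2^n)}$.

For (b), assume that $A$ has no CM factor over $K_\infty$. The bound in Lemma \ref{cm} is uniform in $n$, so $|A_0(K_\infty)_\tors|\le H^{O(1)}$. By Theorem \ref{A} for $A_1$, if $A_1(K_\infty)[\ell]\ne0$ then $\ell\mid B$ or $\ell^2\le32g^2$. Hence the primes $\ell$ with $A(K_\infty)[\ell]\ne0$ have product at most $H^{O(1)}$. This gives a decomposition \eqref{eq:inf}, and $\ell_1\cdots\ell_r\le H^{O(1)}$ because each prime occurs at most $d$ times.

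It remains to bound $F$. Fix $\ell$, let $\Pi$ be the image of $\Gamma^{(\infty)}$ in $\GL(T_\ell)$, and apply Proposition \ref{order} over $K$. Since $\Pi'=\Pi$, we have $\|\rho_i(\Pi)-1\|\le\|\rho_i(\Pi)-1\|^2$, so this norm is $0$ or $1$. Let $I\subset R_\ell$ be the two-sided ideal generated by $\Pi-1$, and let $e$ be the central idempotent generating $I\otimes\Q$. By \eqref{eq:entry}, $b^2e\in I\otimes\OO$, and so $b^2e\in I$.

If $v\in V_\ell$ represents an element of $(V_\ell/T_\ell)^\Pi=A(K_\infty)[\ell^\infty]$, it follows that $b^2v\equiv b^2(1-e)v\bmod T_\ell$. The right side lies in $V_\ell^\Pi$, whose image in $V_\ell/T_\ell$ is divisible. So $b^2$ kills $F$, and $|F|\le b^{2d}\le H^{O(1)}$.
\end{proof}

\section{Proof of Theorem \ref{C}}

Theorem \ref{C} follows from a statement about compact $\ell$-adic groups.

\begin{prop}\label{per}
Let $T$ be a lattice in a finite-dimensional $\Q_\ell$-vector space $V\ne0$. Let $G\subset\GL(T)$ be a closed subgroup acting semisimply on $V$. Suppose that $G^{(\infty)}=1$ and that $V^{G^{(n)}}=0$ for all finite $n$. Then there are $\mu_j\in\Q_{>0}$ and periodic functions $\nu_j\colon\Z\to\Q$ such that, for large $n$,
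\[
(V/T)^{G^{(n)}}\cong\bigoplus_{j=1}^{\dim V}\Z/\ell^{\mu_j2^n+\nu_j(n)}\Z .
\]
\end{prop}

\begin{proof}
The Lie algebra of $G$ acts faithfully and semisimply on $V$, so it is reductive. Write it as $\mathfrak z\oplus\fs$, where $\mathfrak z$ is the centre and $\fs=\bigoplus_{i=1}^u\fs_i$ with each $\fs_i$ simple over $\Q_\ell$. Choose lattices $L_0\subset\mathfrak z$ and $L_i\subset\fs_i$, and put $L=\bigoplus_{i\ge1}L_i$. After scaling, we may assume that they lie in $\ell^2\End(T)$, that $[L_i,L_i]\subset\ell^2L_i$, and that $\exp(L_0\oplus L)$ is an open subgroup of $G$.

For $a\in\Z^u$, let $\ell^a$ be the linear automorphism of $\fs$ that is multiplication by $\ell^{a_i}$ on $\fs_i$. Then $[\ell^aX,\ell^aY]=\ell^{2a}[X,Y]$. Inequalities between such vectors, and the addition of an integer to a vector, are understood coordinatewise. For $a\ge0$ put $U(a)=\exp(\ell^aL)$.

The term of degree $k$ in the Campbell--Hausdorff series is a combination of Lie monomials with coefficients of valuation at least $-(k-1)$; see \cite[Ch.~II, \S8]{Bo}. So $U(a)$ is a group, and for $X,Y\in\ell^aL$,
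\begin{equation}\label{eq:bch}
\begin{aligned}
\log(e^Xe^Y)&\equiv X+Y&&\bmod\ell^{2a}L,\\
\log(e^Xe^Ye^{-X}e^{-Y})&\equiv[X,Y]&&\bmod\ell^{3a}L .
\end{aligned}
\end{equation}
In particular, for $a+1\le a'\le2a$, the logarithm identifies the groups $U(a)/U(a')$ and $\ell^aL/\ell^{a'}L$. For such $a$ and $a'$ we have the following lifting principle.
\begin{itemize}
\item[$(*)$] If a closed subgroup $\Pi\subset U(a)$ has image $\Lambda/\ell^{a'}L$, and $\Lambda\supset\ell^{a'-1}L$, then $\Pi=\exp\Lambda$.
\end{itemize}
Indeed, $\Pi\cap U(a'-1)$ surjects onto $U(a'-1)/U(a')$. The group $U(a')$ consists of $\ell$-th powers in the pro-$\ell$ group $U(a'-1)$, so it lies in the Frattini subgroup. Hence $\Pi\supset U(a'-1)$, and $(*)$ follows.

\smallskip
\emph{Step 1: derived subgroups.} Let $J\subset L$ be a lattice of full rank. If all $a_i$ are large enough in terms of $J$, then $\exp(\ell^aJ)$ is a group and
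\begin{equation}\label{eq:der}
\exp(\ell^aJ)'=\exp(\ell^{2a}[J,J]).
\end{equation}
To see this, note that by \eqref{eq:bch} the derived subgroup lies in $U(2a)$, and that its image modulo $U(3a)$ is the image of $\ell^{2a}[J,J]$. Since $\fs$ is perfect, $[J,J]\supset\ell^{a-1}L$ for large $a$. Now apply $(*)$ to the pair $(2a,3a)$.

It follows that the derived subgroup of an open subgroup of $U(0)$ is open in $U(0)$. So every $G^{(n)}$ contains an open subgroup of $U(0)$. By compactness, $G^{(n)}$ eventually lies in any given neighbourhood of $1$. Once it lies in $\exp(L_0\oplus L)$, its derived subgroup lies in $U(0)$. Thus for large $n$ the group $G^{(n)}$ is an open normal subgroup of $U(0)$. In particular $V^{\fs}=0$.

\smallskip
\emph{Step 2: finitely many shapes.} For large $n$, let $a(n)\in\Z^u$ be the largest vector with $G^{(n)}\subset U(a(n))$. Each $a_i(n)$ tends to infinity. We claim that there is an integer $e$ such that, for large $n$,
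\begin{equation}\label{eq:shape}
G^{(n)}=\exp(\ell^{a(n)}J_n)\quad\text{for a lattice $J_n$ with }\ell^eL\subset J_n\subset L .
\end{equation}

For $X\in L_i\setminus\ell L_i$, let $\Lambda(X)$ be the $\Z_\ell$-span of the elements $(\Ad\gamma-1)X$ with $\gamma\in\exp L_i$. Its $\Q_\ell$-span is a nonzero ideal of $\fs_i$, so $\Lambda(X)$ is open in $L_i$. By Nakayama's lemma, $\Lambda(X)$ is locally constant in $X$. By compactness there is one integer $e$ with $\Lambda(X)\supset\ell^eL_i$ for all $i$ and $X$.

Write $a=a(n)$. For each $i$, some element of $\log G^{(n)}$ has $i$-th component $\ell^{a_i}X$ with $X\in L_i\setminus\ell L_i$. The image of $G^{(n)}$ in $\ell^aL/\ell^{2a}L$ is a subgroup stable under $\exp L_i$, and $\exp L_i$ acts trivially on the other components. So this image contains the image of $\ell^{a_i}\Lambda(X)$. As $i$ is arbitrary, it contains the image of $\ell^{a+e}L$. Once all $a_i>e$, the principle $(*)$ for the pair $(a,2a)$ gives \eqref{eq:shape}.

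\smallskip
\emph{Step 3: periodicity.} The lattices $J_n$ lie in a finite set, so \eqref{eq:der} applies to $G^{(n)}$ for all large $n$. Let $\beta(n)\in\Z^u$ be the largest vector with $[J_n,J_n]\subset\ell^{\beta(n)}L$. Then
\[
a(n+1)=2a(n)+\beta(n),\qquad J_{n+1}=\ell^{-\beta(n)}[J_n,J_n].
\]
Both $\beta(n)$ and $J_{n+1}$ depend only on $J_n$. So $J_n$ and $\beta(n)$ are eventually periodic, say with period $q$.

Put $\tau(n)=-\sum_{k\ge0}2^{-k-1}\beta(n+k)$, a convergent real series. For large $n$, $\tau(n)$ is rational, has period $q$, and satisfies $\tau(n+1)=2\tau(n)+\beta(n)$. So $a(n)-\tau(n)$ doubles at each step, and
\begin{equation}\label{eq:a}
a(n)=2^n\alpha+\tau(n)\qquad\text{for some }\alpha\in\Q^u.
\end{equation}
All $\alpha_i$ are positive, since $a_i(n)\to\infty$.

\smallskip
\emph{Step 4: invariants.} From now on $n$ is large and lies in a fixed class modulo $q$. Then $J_n=J$ and $\tau(n)$ are constant. For $X\in L$, the matrix $e^X-1$ is an element of $\GL(T)$ times $X$. Hence $(V/T)^{G^{(n)}}=\Lambda_n/T$, where
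\[
\Lambda_n=\{v\in V:\ (\ell^{a(n)}X)v\in T\text{ for all }X\in J\}.
\]

Write $V=\bigoplus_kV_k$ as a sum of irreducible $\fs$-modules. Let $I_k$ be the set of $i$ with $\fs_iV_k\ne0$. It is nonempty because $V^{\fs}=0$. Put $s_k(n)=\min_{i\in I_k}a_i(n)$. By \eqref{eq:a}, this minimum is eventually attained at a fixed index $i(k)$, and for $i\in I_k$ the difference $a_i(n)-s_k(n)$ is either constant or tends to infinity.

Let $S_n\in\GL(V)$ act on $V_k$ as $\ell^{s_k(n)}$. For $X=\sum_iX_i\in\fs$, the operator $(\ell^{a(n)}X)S_n^{-1}$ acts on $V_k$ as
\[
\sum_{i\in I_k}\ell^{a_i(n)-s_k(n)}X_i .
\]
It therefore converges to an operator $X^\infty$, which is linear in $X$ and preserves each $V_k$. For $X\in\fs_{i(k)}$, the operators $X^\infty$ and $X$ agree on $V_k$. The vectors of $V_k$ killed by $\fs_{i(k)}$ form a proper $\fs$-submodule, which is zero. So the operators $X^\infty$ have no common nonzero null vector.

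Letting $X$ run through a basis of $J$, we obtain linear maps $f_n\colon V\to V^{\dim\fs}$ that converge to an injective map $f_\infty$, and $S_n\Lambda_n=f_n^{-1}(T^{\dim\fs})$. Use the norms defined by $T$. By the ultrametric inequality, for large $n$ we have $\|f_n(v)\|=\|f_\infty(v)\|$ for all $v$. So $S_n\Lambda_n$ is a fixed lattice $\Lambda$, and
\[
(V/T)^{G^{(n)}}\cong\Lambda/S_nT .
\]

In bases of $T$ and $\Lambda$, the matrix of $S_n$ is $P_1D_nP_2$. Here $P_1$ and $P_2$ are fixed invertible matrices, and $D_n$ is diagonal with entries $\ell^{s_k(n)}$, each repeated $\dim V_k$ times. By the Cauchy--Binet formula, each minor is a fixed linear combination of terms $\ell^{\sigma2^n+\sigma'}$ with $\sigma,\sigma'\in\Q$ and integral exponents. Collect the terms with the same $\sigma$. For large $n$, the minor is then either identically zero or has valuation of the form $\sigma2^n+\sigma'$.

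The least valuation of a $j\times j$ minor therefore has this form too. By the Smith normal form, so do the valuations of the elementary divisors; call them $\mu_j2^n+\nu_j$, in increasing order. They differ by a bounded amount from the ordered valuations of the entries of $D_n$. So the $\mu_j$ are the numbers $\min_{i\in I_k}\alpha_i$, with multiplicities $\dim V_k$. They are positive and independent of the class of $n$ modulo $q$. Letting this class vary defines the periodic functions $\nu_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{B}(b), only finitely many primes contribute, so we may fix $\ell$. Put $V=V_\ell^{\Gamma^{(\infty)}}$ and $T=V\cap T_\ell$. The maximal divisible subgroup of $A(K_\infty)[\ell^\infty]$ is $V/T$. Choose a complement $F_\ell$; it is isomorphic to the $\ell$-part of $F$. For large $n$ the finitely many points of $F_\ell$ are defined over $K_n$, and then
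\[
A(K_n)[\ell^\infty]=F_\ell\oplus(V/T)^{\Gamma^{(n)}}.
\]
If $V=0$ we are done. Otherwise let $G$ be the image of $\Gamma$ in $\GL(T)$. It acts semisimply by (F), we have $G^{(\infty)}=1$ by construction, and $V^{G^{(n)}}=0$ by Theorem \ref{B}(a). Proposition \ref{per} completes the proof.
\end{proof}

\section{An example}\label{sec:ex}

Let $A/\Q$ be an elliptic curve without geometric CM. By Serre \cite{Se1}, we can choose $\ell\ge5$ such that the $\ell$-adic Galois image is $\GL_2(\Z_\ell)$. Let $K$ be the field of definition of a subgroup of order $\ell$. In a suitable basis, the image $G$ of $\Gamma_K$ is the unit group of the order of matrices that are upper triangular modulo $\ell$.

Let $\mathfrak P$ be the radical of this order, and put $I_j=(1+\mathfrak P^j)\cap\SL_2(\Z_\ell)$ for $j\ge1$. The group $I_j$ is generated by the matrices
\[
\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
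\begin{pmatrix}1&0\\y&1\end{pmatrix},\quad
\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix}
\]
with $v_\ell(x)\ge\lfloor j/2\rfloor$, $v_\ell(y)\ge\lfloor j/2\rfloor+1$ and $v_\ell(z-1)\ge\lceil j/2\rceil$. So its invariants in $(\Q_\ell/\Z_\ell)^2$ form the group $\Z/\ell^{\lceil j/2\rceil}\oplus\Z/\ell^{\lfloor j/2\rfloor}$.

We claim that
\[
G'=I_1,\qquad I_j'=I_{2j}\ \text{ for odd }j,\qquad I_j'=I_{2j+1}\ \text{ for even }j .
\]
The inclusions $\subset$ hold because $G/I_1$ is abelian, commutators of $I_j$ with $I_k$ lie in $I_{j+k}$, and $I_j/I_{j+1}$ is cyclic for even $j$. Conversely, commutators of the diagonal and unipotent generators of $I_j$ give all upper unipotent matrices with $v_\ell(x)\ge j$, and all lower unipotent matrices with $v_\ell(y)\ge j+1$. The commutator of the two unipotent generators is
\[
\begin{pmatrix}1+xy+x^2y^2&-x^2y\\xy^2&1-xy\end{pmatrix}.
\]
Multiplying it by the unipotent matrices just obtained gives all diagonal matrices with $v_\ell(z-1)\ge2\lfloor j/2\rfloor+1$. The same computation with $j=0$ applies to $G$. This proves the claim.

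Hence $G^{(n)}=I_{j_n}$, where $j_1,j_2,\ldots=1,2,5,10,21,\dots$, that is, $j_n=\lfloor2^{n+1}/3\rfloor$. For all $n\ge1$ we conclude that
\[
A(K_n)[\ell^\infty]\cong\Z/\ell^{\lceil j_n/2\rceil}\oplus\Z/\ell^{\lfloor j_n/2\rfloor},\qquad
|A(K_n)[\ell^\infty]|=\ell^{\lfloor2^{n+1}/3\rfloor}.
\]

\begin{thebibliography}{MW4}

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres 2 et 3, Hermann, 1972.

\bibitem[Fa]{Fa} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

\bibitem[GR1]{GR1} \'E.~Gaudron and G.~R\'emond, \emph{Polarisations et isog\'enies}, Duke Math. J. 163 (2014), 2057--2108.

\bibitem[GR2]{GR2} \'E.~Gaudron and G.~R\'emond, \emph{Nouveaux th\'eor\`emes d'isog\'enie}, M\'em. Soc. Math. Fr. 176 (2023).

\bibitem[Hu]{Hu} J.~Huryn, \emph{Torsion of Abelian varieties over solvable extensions of number fields}, arXiv:2510.24588.

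\bibitem[KLP]{KLP} G.~Klaas, C.~R.~Leedham-Green and W.~Plesken, \emph{Linear pro-$p$-groups of finite width}, Lecture Notes in Math. 1674, Springer, 1997.

\bibitem[KL]{KL} P.~Kleidman and M.~Liebeck, \emph{The subgroup structure of the finite classical groups}, London Math. Soc. Lecture Note Ser. 129, Cambridge Univ. Press, 1990.

\bibitem[LP]{LP} M.~Larsen and R.~Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. 24 (2011), 1105--1158.

\bibitem[LLZ]{LLZ} S.~Le Fourn, D.~Lombardo and D.~Zywina, \emph{Torsion bounds for a fixed abelian variety and varying number field}, arXiv:2208.02345.

\bibitem[LS]{LS} D.~Lombardo and T.~Szamuely, \emph{Cohomology of varieties over the maximal Kummer extension of a number field}, arXiv:2512.18759.

\bibitem[MW1]{MW1} D.~Masser and G.~W\"ustholz, \emph{Galois properties of division fields of elliptic curves}, Bull. London Math. Soc. 25 (1993), 247--254.

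\bibitem[MW2]{MW2} D.~Masser and G.~W\"ustholz, \emph{Endomorphism estimates for abelian varieties}, Math. Z. 215 (1994), 641--653.

\bibitem[MW3]{MW3} D.~Masser and G.~W\"ustholz, \emph{Factorization estimates for abelian varieties}, Publ. Math. IH\'ES 81 (1995), 5--24.

\bibitem[MW4]{MW4} D.~Masser and G.~W\"ustholz, \emph{Refinements of the Tate conjecture for abelian varieties}, in: Abelian varieties (Egloffstein, 1993), de Gruyter, 1995, 211--223.

\bibitem[No]{No} M.~Nori, \emph{On subgroups of $\GL_n(\F_p)$}, Invent. Math. 88 (1987), 257--275.

\bibitem[Se1]{Se1} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\bibitem[Se2]{Se2} J.-P.~Serre, \emph{R\'esum\'e des cours de 1985--1986}, \OE uvres IV, no.~136, Springer, 2000.

\bibitem[Se3]{Se3} J.-P.~Serre, \emph{Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. 88 (2013), 541--554.

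\bibitem[Si]{Si} A.~Silverberg, \emph{Fields of definition for homomorphisms of abelian varieties}, J. Pure Appl. Algebra 77 (1992), 253--262.

\bibitem[Za]{Za} Yu.~G.~Zarhin, \emph{Endomorphisms and torsion of abelian varieties}, Duke Math. J. 54 (1987), 131--145.

\bibitem[Zy]{Zy} D.~Zywina, \emph{An effective open image theorem for abelian varieties}, arXiv:1910.14171.

\end{thebibliography}

\end{document}
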